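# A duality-complete symplectic rearrangement of the four dimensional non-geometric scalar potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the symplectic form of the tree level scalar potential of type IIB Calabi-Yau orientifolds with a duality-complete set of fluxes, for arbitrary $h^{1,1}_\pm$ and $h^{2,1}_\pm$. There are two steps. In the first, we close the non-geometric superpotential under all continuous and discrete isometries of the $(\tau,G^a,T_\alpha)$ moduli space. The result is always finite and can be read off from the intersection numbers. The prime fluxes $(P',Q')$ arise only if the volume is a cubic of Clifford or Jordan type, and $(H',F')$ only if it is of Jordan type. On every other orientifold, $(F,H,\omega,Q,P)$ is already complete. Odd axions can bring in two further S-duality singlets, which couple to $GT$ and $GT^2$. In the second step, we construct generalized flux orbits for all these fluxes and collect the $F$- and $D$-terms into one symplectic formula. We illustrate the results on two toroidal orientifolds and on non-toroidal intersection forms.

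## 1 Introduction

Fluxes give a tree level potential to the moduli of type II orientifolds, and dualities enlarge the list of fluxes that one has to consider. T-duality leads from the three-form flux $H$ to the fluxes $\omega$, $Q$ and $R$ [1], and S-duality adds $P$. On $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$, covariance under the full $SL(2,\mathbb Z)^7$ also requires the "prime" fluxes $P',Q',H',F'$, and the superpotential becomes cubic in the Kähler moduli [2]. These couplings have since been derived from exceptional generalized geometry and related to exotic branes [3, 4].

The metric of a Calabi-Yau threefold is not known, so the potential has to be written in terms of periods and intersection numbers. For $F$ and $H$ this was done in [5]. Shukla [6] obtained such a *symplectic rearrangement* for $(F,H,\omega,Q,R)$ and arbitrary Hodge numbers, in agreement with the reduction of double field theory [7]. The $P$-flux, whose coupling to odd axions appears in [8, 9], was included in [10]. The most general formulae known to us are those of Leontaris and Shukla [11] and of Biswas, Leontaris and Shukla [12]. They contain the prime fluxes, but assume $h^{1,1}_-=h^{2,1}_+=0$, which removes the odd axions and the $D$-terms.

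These works also leave open which prime fluxes a given Calabi-Yau requires. They carry the toroidal counting over by means of an inverse intersection tensor $\kappa^{\alpha\beta\gamma}$. That tensor depends non-holomorphically on the moduli, so it does not in general select a space of superpotentials.

In this article we settle this question and remove both restrictions on the Hodge numbers. We apply the prescription of [2], closure under the symmetries of the Kähler potential, to an arbitrary orientifold. The isometries of homogeneous special geometries and of their orientifold truncations are known [13, 14, 15]. Here homogeneity is not assumed. We show that a single quadratic isometry beyond S-duality forces the volume to be one of the homogeneous cubics.

Section 2 fixes the conventions. In section 3 we determine the dualities and the completed superpotential. In section 4 we derive the flux orbits and the symplectic formula. Section 5 contains examples and section 6 the conclusions. Two appendices treat the classification of the cubics and the discrete dualities.

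## 2 Preliminaries

### 2.1 Cohomologies and chiral variables

Consider an O3/O7 orientifold of a Calabi-Yau threefold $X$. The indices $\alpha$ and $a$ label $H^{1,1}_+$ and $H^{1,1}_-$, and the intersection numbers are $\kappa_{\alpha\beta\gamma}$ and $\hat\kappa_{\alpha ab}\equiv-m_{\alpha ab}$. We set

$$\mathcal V=\tfrac16\kappa_{\alpha\beta\gamma}t^\alpha t^\beta t^\gamma,\qquad \sigma_\alpha=\tfrac12\kappa_{\alpha\beta\gamma}t^\beta t^\gamma,\qquad \kappa_{\alpha\beta}=\kappa_{\alpha\beta\gamma}t^\gamma .$$

We write $m_u$ for the matrix $u^\alpha m_{\alpha ab}$, and $m(b,c)$ for the vector $m_{\alpha ab}b^ac^b$. By the Hodge index theorem, $\kappa_{\alpha\beta}$ has Lorentzian signature and $m_t$ is positive definite. The chiral variables are [16]

$$\tau=c_0+is,\qquad G=c+\tau b,\qquad T=\rho+m(c,b)+\tfrac12\tau\,m(b,b)+i\sigma. \tag{1}$$

Our $T$ and $\rho$ have the opposite sign to those of [6]. We collect the variables as $Z^A=(\tau,G^a,T_\alpha)=x^A+iy^A$, so that

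$$y^A=(s,g^a,\eta_\alpha),\qquad g=sb,\qquad \sigma=\eta-\frac{m(g,g)}{2s}. \tag{2}$$

### 2.2 Kähler potential and superpotential

The tree level Kähler potential is $K=K_{cs}+K_q$, with

$$K_{cs}=-\ln\Big(i\int_X\Omega\wedge\bar\Omega\Big),\qquad K_q=-\ln(2h),\qquad h(y)=s\,\mathcal V^2 .$$

The function $h$ is homogeneous of degree four. Define $p_A=\partial\ln h/\partial y^A$ and $\mathcal G_{AB}=-\partial p_A/\partial y^B$. Then

$$K_A=\tfrac i2p_A,\qquad K_{A\bar B}=\tfrac14\mathcal G_{AB},\qquad \mathcal G_{AB}y^B=p_A,\qquad p_Ay^A=4, \tag{3}$$

and explicitly

$$p_0=\frac1s+\frac{m_t(b,b)}{2\mathcal V},\qquad p_a=-\frac{(m_tb)_a}{\mathcal V},\qquad p^\alpha=\frac{t^\alpha}{\mathcal V}. \tag{4}$$

The inverse metric [16, 6] can be written as

$$\mathcal G^{-1}=s^2\,e_0\otimes e_0+s\,n^{ab}\,e_a\otimes e_b+N_{\alpha\beta}\,\partial^\alpha\otimes\partial^\beta, \tag{5}$$

where

$$n=\mathcal V\,m_t^{-1},\qquad N_{\alpha\beta}=\sigma_\alpha\sigma_\beta-\mathcal V\kappa_{\alpha\beta},$$

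$$e_0=\partial_s+b^a\partial_a+\tfrac12m_\alpha(b,b)\partial^\alpha,\qquad e_a=\partial_a+m_{\alpha ab}b^b\partial^\alpha .$$

Here $\partial_a$ and $\partial^\alpha$ differentiate with respect to $g^a$ and $\eta_\alpha$. On holomorphic functions they differentiate with respect to $G^a$ and $T_\alpha$.

The superpotential is $W=\int_X\mathbb G\wedge\Omega$. For the fluxes of [6],

$$\mathbb G=F+\tau H+G^a\omega_a+T_\alpha Q^\alpha,\qquad F,H,\omega_a,Q^\alpha\in H^3_-(X,\mathbb R), \tag{6}$$

with $Q^\alpha=-\hat Q^\alpha$. Thus $\mathbb G\in\mathcal U_0\otimes H^3_-$, where $\mathcal U_0=\mathrm{span}\{1,Z^A\}$.

### 2.3 Duality completion

By a *duality* we mean any local holomorphic isometry $\Phi$ of the metric defined by $K_q$. It satisfies $K_q\circ\Phi=K_q+\ln|j|^2$ for a holomorphic $j$, and acts as $W\to j\,W\circ\Phi$. Infinitesimally it acts by

$$\hat X=X^A\partial_A-r,\qquad p_A\,\mathrm{Im}X^A=2\,\mathrm{Re}\,r, \tag{7}$$

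where the holomorphic *multiplier* $r$ is fixed up to an imaginary constant.

The *duality completion* $\mathcal U$ is the smallest space of functions that contains $\mathcal U_0$ and is closed under dualities. A basis element of $\mathcal U$ corresponds to one three-form flux. We will find a real basis, and constant phases of $W$ are ignored. Symplectic dualities of the complex structure sector only rotate $H^3_-$ and add nothing. Transformations that exchange the two sectors are not considered.

The exact duality group of a compactification may be a proper subgroup of these isometries. In that case it generates a subspace of $\mathcal U$, and the formulae below still apply.

## 3 Completion of the superpotential: Step 1

We first close $\mathcal U_0$ under infinitesimal dualities. Appendix B shows that the resulting space is also closed under all discrete ones.

### 3.1 Finding the infinitesimal dualities

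**Part 1: general form.** Germs of holomorphic Killing vectors form a finite dimensional real Lie algebra $\mathfrak k$. Its structure parallels that of the automorphism algebra of a tube domain [17]. We give a local argument, since our metric need not be complete.

The algebra contains the real translations $\partial_A$ and the Euler vector $E=Z^A\partial_A$. Each $\mathrm{ad}\,\partial_A$ lowers the generalized eigenvalues of $\mathrm{ad}\,E$ by one. Hence every $X\in\mathfrak k$ is a polynomial, and its homogeneous parts lie in $\mathfrak k$. The Killing equation reads

$$\mathrm{Im}X^C\,\partial_C\mathcal G_{AB}+\mathcal G_{CB}\,\partial_AX^C+\mathcal G_{AC}\,\overline{\partial_BX^C}=0. \tag{8}$$

Note that $v^C\partial_C\mathcal G_{AB}=0$ implies $v=0$, because contraction with $y^B$ gives $-2\mathcal G_{AC}v^C$. So constant Killing vectors are real. Differentiating a homogeneous $X$ down to constants then shows that all its coefficients are real.

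Suppose $X$ is cubic. At $Z=iy$, eqn. (8) becomes $X(y)\cdot\partial\mathcal G+S=0$, where $S_{AB}=\mathcal G_{CB}\partial_AX^C(y)+(A\leftrightarrow B)$. For the linear Killing vector $y^Ay^B\partial_A\partial_BX$, at the same point, it becomes $6X(y)\cdot\partial\mathcal G+2S=0$. Together these give $X(y)=0$. Higher degrees are excluded by differentiation. Therefore

$$\mathfrak k=\mathfrak k_{-1}\oplus\mathfrak k_0\oplus\mathfrak k_1$$

consists of constant, linear and quadratic vectors.

For a linear vector, $p\cdot\mathrm{Im}X$ is pluriharmonic, depends only on $y$ and has degree zero. It is therefore constant, and so is $r$. For a quadratic vector $X=\frac12\Theta(Z,Z)$, each $\Theta(\xi,Z)$ with constant real $\xi$ lies in $\mathfrak k_0$. Hence there is a constant covector $\lambda$ with

$$p\cdot\Theta(\xi,y)=2\,\lambda\cdot\xi\quad\text{for all }\xi,\qquad r=\lambda\cdot Z. \tag{9}$$

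Differentiating (9) in $y$ and then setting $\xi=y$ gives $\frac12\Theta(y,y)=\mathcal G^{-1}\lambda$. Conversely, suppose that $\mathcal G^{-1}\lambda$ is a quadratic polynomial $\frac12\Theta(y,y)$. Then $\frac12p\cdot\Theta(y,y)=\lambda\cdot y$ by (3), and the derivative of this relation is (9). We conclude that

$$\mathfrak k_1\cong\Lambda\equiv\{\lambda:\ \mathcal G^{AB}\lambda_B\text{ is a quadratic polynomial in }y\},\qquad \hat X_\lambda=(\mathcal G^{AB}\lambda_B)(Z)\,\partial_A-\lambda\cdot Z. \tag{10}$$

**Part 2: solving for $\Lambda$.** The rescalings $(s,g,\eta)\to(k^2s,\,kl\,g,\,l^2\eta)$ are dualities, and they act differently on the three blocks of $\lambda$. The blocks can thus be treated separately.

The $\tau$ direction always lies in $\Lambda$. It gives the S-duality generator

$$\hat X_0=\tau^2\partial_\tau+\tau G^a\partial_a+\Delta-\tau,\qquad \Delta\equiv\tfrac12m_\alpha(G,G)\,\partial^\alpha. \tag{11}$$

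We write $\Lambda=\mathbb R\oplus\Lambda_-\oplus\Lambda_+$, with elements $\mu_a\in\Lambda_-$ and $\lambda^\alpha\in\Lambda_+$. With the abbreviation $\mathsf m=m(g,g)$, eqn. (5) gives

$$\mathcal G^{-1}\mu=\Big(s\,\mu\cdot g,\ \ (\mu\cdot g)g+s\,n\mu,\ \ \frac{\mu\cdot g}{2s}\,\mathsf m+m(g,n\mu)\Big),$$

$$\mathcal G^{-1}\lambda=\Big(\frac{\lambda\cdot\mathsf m}2,\ \ \frac{\lambda\cdot\mathsf m}{2s}\,g+nm_\lambda g,\ \ \frac{\lambda\cdot\mathsf m}{4s^2}\,\mathsf m+\frac{m(g,nm_\lambda g)}s+N\lambda\Big).$$

At zeroth and first order in $g$, polynomiality requires $n\mu$ and $nm_\lambda$ to be linear in $\sigma$, and $N\lambda$ to be quadratic. We then insert (2) and cancel the poles in $s$. The result is that $\mu\in\Lambda_-$ if and only if there is a linear map $M$ with

$$n\mu=M(\sigma),\qquad m\big(g,M(\mathsf m)\big)=(\mu\cdot g)\,\mathsf m. \tag{12}$$

Similarly, $\lambda\in\Lambda_+$ if and only if there are a linear $C$ and a symmetric bilinear $\Theta$ with

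$$\begin{aligned}&N\lambda=\tfrac12\Theta(\sigma,\sigma),&&nm_\lambda=C(\sigma),\\ &C(\mathsf m)\,g=(\lambda\cdot\mathsf m)\,g,&&\Theta(\eta,\mathsf m)=2\,m\big(g,C(\eta)g\big).\end{aligned} \tag{13}$$

The double pole gives no further condition, since by the second line its coefficient is $(\frac14-\frac12+\frac14)(\lambda\cdot\mathsf m)\,\mathsf m$.

After clearing $m_t^{-1}$, eqns. (12) and (13) are finite *linear* systems for $(\mu,M)$ and $(\lambda,C,\Theta)$. Their coefficients are built from the intersection numbers. The corresponding generators are

$$\begin{aligned}\hat X_\mu&=\tau(\mu\cdot G)\partial_\tau+\big[(\mu\cdot G)G+\tau M(T)-\tfrac12M(m(G,G))\big]^a\partial_a+m_\alpha(G,M(T))\partial^\alpha-\mu\cdot G,\\ \hat X_\lambda&=\tfrac12m_\lambda(G,G)\partial_\tau+(C(T)G)^a\partial_a+\tfrac12\Theta_\alpha(T,T)\partial^\alpha-\lambda\cdot T.\end{aligned} \tag{14}$$

The quadratic generator $[[\partial_\tau,\hat X_\mu],\hat X_\mu]$ has multiplier $\mu\cdot M(T)$. At $T=\sigma$ this equals $n^{ab}\mu_a\mu_b$, which is positive for $\mu\ne0$. Hence

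$$\Lambda_-\neq0\ \Longrightarrow\ \Lambda_+\neq0. \tag{15}$$

### 3.2 Using S-duality

The operators $\partial_\tau$, $\hat X_0$ and $\hat J=[\partial_\tau,\hat X_0]=2\tau\partial_\tau+G^a\partial_a-1$ span an $sl(2)$. On polynomials, every weight of $\hat J$ is at least $-1$. A finite dimensional representation can therefore contain only doublets and singlets.

A polynomial of weight $-1$ is a function $f(T)$, and (11) gives $\hat X_0f=-(\tau-\Delta)f$ and $\hat X_0^2f=\Delta^2f$. A polynomial of weight $0$ has the form $G^aw_a(T)$, and $\hat X_0$ acts on it as $\Delta$. So the most general S-duality covariant polynomial superpotential with finitely many fluxes has

$$\boxed{\ \mathbb G=\mathsf F(T)+(\tau-\Delta)\,\mathsf H(T)+G^a\,\mathsf w_a(T),\qquad \Delta^2\mathsf F=\Delta^2\mathsf H=\Delta(G^a\mathsf w_a)=0.\ } \tag{16}$$

### 3.3 Using the Legendre dual variables

The space $\mathcal U_0$ is preserved by $\mathfrak k_{-1}\oplus\mathfrak k_0$. Hence $\mathcal U$ is obtained from it by acting repeatedly with $\mathfrak k_1$.

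This action becomes simple if we evaluate polynomials at real arguments $Z=y$ and use the $p_A$ as coordinates. Write $\partial_u=u_A\,\partial/\partial p_A$. From $\partial/\partial p=-\mathcal G^{-1}\partial/\partial y$ and (3) we find

$$u\cdot y=h\,\partial_u(h^{-1}),\qquad \hat X_\lambda\psi=-h\,\partial_\lambda(h^{-1}\psi).$$

Thus $\mathcal U$ is spanned by $1$ and the functions

$$h\,\partial_{\lambda_1}\cdots\partial_{\lambda_k}\partial_u\,h^{-1},\qquad k\ge0,\quad \lambda_i\in\Lambda,\quad u\text{ arbitrary}. \tag{17}$$

By (4), the function being differentiated is

$$h^{-1}=p_0\,\mathcal V(p)-\tfrac12n^{ab}(p)\,p_ap_b, \tag{18}$$

where $\mathcal V(p)$ and $n(p)$ are evaluated at $t^\alpha=p^\alpha$.

Since (18) is linear in $p_0$, we have $\hat X_0^2=0$ on $\mathcal U$. Since $\partial_\tau$ is nilpotent on each polynomial, every element of $\mathcal U$ lies in a finite dimensional $sl(2)$ representation. Section 3.2 then gives

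$$\mathcal U=\mathcal P\ \oplus\ (\tau-\Delta)\mathcal P\ \oplus\ G^a\mathcal S_a ,$$

where $\mathcal P$ is a space of polynomials $f(T)$ and $\mathcal S$ is a space of polynomials $w_a(T)$. We denote their degree $k$ parts by $\mathcal P^{(k)}$ and $\mathcal S^{(k)}$.

**The doublets.** Derivatives along $p_0$, $p_a$ and $p^\alpha$ raise the weight by $2$, $1$ and $0$ respectively. So $\mathcal P$ comes from (17) with all derivatives along $p^\alpha$. Its elements do not depend on $g$, and we may evaluate them at $g=0$. With $k$ derivatives we get $f(\sigma)=\mathcal V^{k-1}\,\partial_t^k\mathcal V$, which vanishes for $k\geq4$. Hence

$$\mathcal P^{(2)}=\mathrm{span}\{\mathcal V\,\kappa(\lambda,u,t)\},\qquad \mathcal P^{(3)}=\mathrm{span}\{\mathcal V^2\,\kappa(\lambda,\lambda',u)\}, \tag{19}$$

with $\lambda,\lambda'\in\Lambda_+$ and $u\in H^{1,1}_+$. By construction these expressions are polynomials in $\sigma$. They enter the superpotential with $\sigma$ replaced by $T$.

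**The singlets.** Now exactly one derivative is along $p_a$. We work to first order in $g$ and use (4). This gives

$$\begin{aligned}\mathcal S^{(1)}&=\mathrm{span}\{m_t\,\partial_\lambda(n\nu),\ \ m_t\,\partial_u(n\mu)\},\\ \mathcal S^{(2)}&=\mathrm{span}\{\mathcal V\,m_t\,\partial_\lambda\partial_{\lambda'}(n\nu),\ \ \mathcal V\,m_t\,\partial_\lambda\partial_u(n\mu)\}.\end{aligned} \tag{20}$$

Here the derivatives act on $t$, the covector $\nu_a$ is arbitrary, and $\mu\in\Lambda_-$.

No higher singlets occur. Closure under $\partial_a$ puts each $w_a$ in $\mathcal P$, so the only further candidate is $w_a=\nu_a\mathcal V^2$. For it, $\Delta(G^aw_a)=\frac12(\nu\cdot G)\,\mathcal V\,m_t(G,G)$, which violates (16) unless $\nu=0$.

### 3.4 Summary of the completed superpotential

*On every orientifold, the duality completion of (6) is given by (16) with*

$$\begin{aligned}\mathsf F&=F+Q^\alpha T_\alpha+\tfrac12P'^{\alpha\beta}T_\alpha T_\beta+\tfrac16H'^{\alpha\beta\gamma}T_\alpha T_\beta T_\gamma,\\ \mathsf H&=H+P^\alpha T_\alpha+\tfrac12Q'^{\alpha\beta}T_\alpha T_\beta+\tfrac16F'^{\alpha\beta\gamma}T_\alpha T_\beta T_\gamma,\\ \mathsf w_a&=\omega_a+\omega'^{\,\alpha}_aT_\alpha+\tfrac12\omega''^{\,\alpha\beta}_aT_\alpha T_\beta,\end{aligned} \tag{21}$$

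*where the primed terms range exactly over the spaces (19) and (20).*

Two kinds of cubic decide which primed terms are present.

- We say that $\mathcal V$ is of **Jordan type** if $\mathcal V^2$ is a cubic polynomial in $\sigma$. Its derivative $\mathcal Vt^\alpha$ is then quadratic in $\sigma$. This is the adjoint identity of the cubic norms in [18].
- We say that $\mathcal V$ is of **Clifford type** if there are linear coordinates $t=(t^1,v^r,w^j)$ in which

$$\mathcal V=t^1q(v)-\tfrac12\,w^j\,\Gamma_{jk}(v)\,w^k,\qquad \Gamma(v)\,\gamma(v)=q(v)\,\mathbb 1. \tag{22}$$

In (22), $q$ is a non-degenerate quadratic form, and $\Gamma=v^r\Gamma_r$ and $\gamma=v^r\gamma_r$ are symmetric matrices. The $w^j$ may be absent. This is the form of the homogeneous cubics of de Wit and Van Proeyen [13].

There are now exactly three classes of orientifold.

| Class | Condition | Volume | Fluxes beyond $F,H,\omega,Q,P$ |
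|---|---|---|---|
| 0 | $\Lambda_+=0$ | no restriction | none |
| I | $\Lambda_+\ne0$ and $\kappa(\Lambda_+,\Lambda_+,\cdot)=0$ | Clifford type | $\dim v$ pairs $(P',Q')$, and the $\omega'$ of (20) |
| II | $\kappa(\Lambda_+,\Lambda_+,\cdot)\neq0$ | Jordan type | $h^{1,1}_+$ pairs $(P',Q')$, one pair $(H',F')$, and the $\omega',\omega''$ of (20) |

The first row follows from (15), (19) and (20). In class II, eqn. (19) shows that $\mathcal V^2\in\mathcal P$, and closure under translations gives $\mathcal P^{(2)}=\mathrm{span}\{\mathcal Vt^\alpha\}$. The second row is proved in appendix A, where we find

$$\mathcal P^{(2)}=\mathrm{span}\{T_1T_r-\tfrac12\gamma_r^{jk}T_jT_k\}. \tag{23}$$

Appendix A also establishes the following two statements.

- *If $h^{1,1}_-=0$, the conditions on the volume are also sufficient.* Jordan cubics are then in class II, all other Clifford cubics are in class I, and all remaining cubics are in class 0.
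- *If $h^{1,1}_+\geq2$ and no non-zero class in $H^{1,1}_+(X,\mathbb R)$ squares to zero, the orientifold is in class 0.* In particular this holds whenever the cubic hypersurface $\mathcal V=0$ is smooth.

## 4 Rearrangement of the scalar potential: Step 2

This section applies to every superpotential of the form (16), and so in particular to the completion. For $h^{1,1}_-=0$ the constraints in (16) are empty, and the arbitrary symmetric prime fluxes of [11, 12] are covered as well.

### 4.1 Generalized flux orbits

For fixed values of the axions, consider the change of variables

$$\tau=c_0+\tau',\qquad G=c+\tau b+G',\qquad T=\rho+m(c,b)+\tfrac12\tau\,m(b,b)+m(b,G')+T'. \tag{24}$$

It leaves $h$ unchanged, and the point (1) has the new coordinates $(is,0,i\sigma)$.

The map (24) is generated by $\mathfrak k$, which is itself a finite dimensional $sl(2)$ representation. It therefore preserves the family (16). We denote the transformed polynomials by $\hat{\mathsf F},\hat{\mathsf H},\hat{\mathsf w}_a$. They are the values of $\mathbb G$, $\partial_{\tau'}\mathbb G$ and $\partial_{G'^a}\mathbb G$ at $\tau'=G'=0$. Define

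$$\mathsf f=\mathsf F+c^a\mathsf w_a-\tfrac12m_\alpha(c,c)\,\partial^\alpha\mathsf H,\qquad \mathsf u_a=\mathsf w_a-m_{\alpha ab}c^b\,\partial^\alpha\mathsf H .$$

Evaluating first at $c_0=0$ and then shifting $\tau'$ by $c_0$, we obtain

$$\begin{aligned}\hat{\mathsf H}&=\mathsf H+b^a\mathsf u_a+\tfrac12m_\alpha(b,b)\,\partial^\alpha\mathsf f,\\ \hat{\mathsf w}_a&=\mathsf u_a+m_{\alpha ab}b^b\,\partial^\alpha\mathsf f,\\ \hat{\mathsf F}&=\mathsf f+c_0\,\hat{\mathsf H}.\end{aligned} \tag{25}$$

All unhatted polynomials here are evaluated at $\rho+m(c,b)+T'$.

The *generalized flux orbits* are the Taylor coefficients of (25) in $T'$. Following the pattern of (21), we call them

$$(\mathbb F,\mathbb Q^\alpha,\mathbb P'^{\alpha\beta},\mathbb H'^{\alpha\beta\gamma}),\qquad(\mathbb H,\mathbb P^\alpha,\mathbb Q'^{\alpha\beta},\mathbb F'^{\alpha\beta\gamma}),\qquad(\mho_a,\mho'^{\,\alpha}_a,\mho''^{\,\alpha\beta}_a).$$

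Without primed fluxes they reduce to the orbits of [6, 9, 10]. As in [11, 12], a suppressed set of $k$ indices stands for contraction with $\sigma^k/k!$. For example, $\mathbb P'=\frac12\mathbb P'^{\alpha\beta}\sigma_\alpha\sigma_\beta$ and $\mathbb P'^\alpha=\mathbb P'^{\alpha\beta}\sigma_\beta$.

At the point $(is,0,i\sigma)$ we write $\mathbb G=\mathbb A+i\mathbb B$ and $\partial_A\mathbb G=\mathbb X_A+i\mathbb Y_A$. These real three-forms are

$$\begin{aligned}\mathbb A&=\mathbb F-\mathbb P'-s\mathbb P+s\mathbb F',&\mathbb B&=\mathbb Q+s\mathbb H-\mathbb H'-s\mathbb Q',\\ \mathbb X_\tau&=\mathbb H-\mathbb Q',&\mathbb Y_\tau&=\mathbb P-\mathbb F',\\ \mathbb X_a&=\mho_a-\mho''_a,&\mathbb Y_a&=\mho'_a,\\ \mathbb X^\alpha&=\mathbb Q^\alpha-\mathbb H'^\alpha-s\mathbb Q'^\alpha,&\mathbb Y^\alpha&=\mathbb P'^\alpha+s\mathbb P^\alpha-s\mathbb F'^\alpha.\end{aligned} \tag{26}$$

Their contractions with $y^A=(s,0,\sigma)$ are

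$$\mathbb X=\mathbb Q+s\mathbb H-3\mathbb H'-3s\mathbb Q',\qquad \mathbb Y=2\mathbb P'+2s\mathbb P-4s\mathbb F'. \tag{27}$$

At this point the inverse metric (5) is block diagonal:

$$\mathcal G_0^{AB}=\mathrm{diag}\big(s^2,\ s\,n^{ab},\ N_{\alpha\beta}\big). \tag{28}$$

### 4.2 Using symplectic identities

We need only the standard Hodge decomposition of special geometry [19]. For real three-forms, set $(U,U')=\int_XU\wedge *U'$ and $\langle U,U'\rangle=\int_XU\wedge U'$. We take $*=-i$ on $H^{3,0}\oplus H^{1,2}$, so that the first pairing is positive. The projector onto $H^{3,0}\oplus H^{0,3}$ is

$$\Pi U=-ie^{K_{cs}}\Big(\bar\Omega\int_XU\wedge\Omega-\Omega\int_XU\wedge\bar\Omega\Big).$$

We write $\tilde U=-2\Pi U$. This operation plays the role of the matrix $\mathcal M_3$ of [6].

Let $\mathcal Z(U)=e^{K_{cs}/2}\int_XU\wedge\Omega$. Expanding $\Pi U$ and $\Pi U'$ in $\Omega$ and $\bar\Omega$ gives, for real forms,

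$$8\,\mathcal Z(U)\overline{\mathcal Z(U')}=(\tilde U,\tilde U')-i\langle\tilde U,\tilde U'\rangle .$$

For complex forms it follows that

$$8\,\mathrm{Re}\big[\mathcal Z(U_1+iU_2)\,\overline{\mathcal Z(U_1'+iU_2')}\big]=(\tilde U_1,\tilde U_1')+(\tilde U_2,\tilde U_2')+\langle\tilde U_2,\tilde U_1'\rangle-\langle\tilde U_1,\tilde U_2'\rangle. \tag{29}$$

The forms $D_i\Omega$ are a basis of $H^{2,1}_-$, so the complex structure $F$-terms contribute the squared norm $\|\mathbb G^{1,2}\|^2$. Using (3) for the other fields, the potential $V_F=e^K(|DW|^2-3|W|^2)$ becomes

$$\begin{aligned}2s\mathcal V^2\,V_F={}&\|\mathbb G^{1,2}\|^2+|\mathcal Z(\mathbb G)|^2+4\,\mathcal G_0^{AB}\,\mathcal Z(\partial_A\mathbb G)\,\overline{\mathcal Z(\partial_B\mathbb G)}\\&+4\,\mathrm{Re}\big[\mathcal Z(\mathbb Y-i\mathbb X)\,\overline{\mathcal Z(\mathbb G)}\big].\end{aligned} \tag{30}$$

The part of $\mathbb G$ on which $*=-i$ has squared norm

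$$\|\mathbb G^{1,2}\|^2+|\mathcal Z(\bar{\mathbb G})|^2=\tfrac12(\mathbb A,\mathbb A)+\tfrac12(\mathbb B,\mathbb B)+\langle\mathbb A,\mathbb B\rangle .$$

By (29), the first two terms of (30) therefore add up to

$$\tfrac12\big[(\mathbb A,\mathbb A)+(\mathbb B,\mathbb B)+2\langle\mathbb A,\mathbb B\rangle-\langle\tilde{\mathbb A},\tilde{\mathbb B}\rangle\big]. \tag{31}$$

The last two terms of (30) are given directly by (29).

### 4.3 Adding the D-terms

The fluxes valued in $H^3_+$ gauge isometries under the R-R vector fields. The fluxes $(R,Q^a,\hat\omega_\alpha)$ of [20, 6] correspond to the translation $(R,Q^a,-\hat\omega_\alpha)$. Dualities map translations into $\mathfrak k$, so we allow a general $\Xi\in\mathfrak k\otimes H^3_+$. Let $(R',Q'_a,\hat\omega'^\alpha)\in\Lambda\otimes H^3_+$ be the covector $\lambda$ of its quadratic part.

The $D$-term is the moment map $D=\mathrm{Im}(\Xi^AK_A+r)$. By (10), $\mathrm{Re}\,\Xi(Z)=\Xi(x)-\mathcal G^{-1}\lambda$. Hence

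$$D=\tfrac12\big(p_A\,\Xi^A(x)+\lambda\cdot y\big).$$

Inserting (2) and (4) gives

$$\mathbb D\equiv2s\mathcal V\,D=\mathcal V\,\mathbb R-s\,t^\alpha\hat\mho_\alpha+s^2\mathcal V\,\mathbb R'+s\mathcal V\,\sigma_\alpha\hat\omega'^\alpha, \tag{32}$$

with the orbits

$$\begin{aligned}\mathbb R&=\Xi^\tau(x),\qquad \mathbb R'=R'+Q'_ab^a+\tfrac12\hat\omega'^\alpha m_\alpha(b,b),\\ \hat\mho_\alpha&=-\Xi_\alpha(x)+m_{\alpha ab}b^a\,\Xi^b(x)-\tfrac12m_\alpha(b,b)\,\Xi^\tau(x).\end{aligned}$$

The gauge kinetic function depends only on the complex structure moduli. In the normalization of [6] it gives $V_D=(D,D)$.

### 4.4 Summary of the final symplectic form

Combining (29)–(32), the total scalar potential is

$$\boxed{\begin{aligned}V=\frac1{4s\mathcal V^2}\int_X\Big[\,&\mathbb A\wedge*\mathbb A+\mathbb B\wedge*\mathbb B+2\,\mathbb A\wedge\mathbb B+\frac1s\,\mathbb D\wedge*\mathbb D\\ &+\mathcal G_0^{AB}\big(\tilde{\mathbb X}_A\wedge*\tilde{\mathbb X}_B+\tilde{\mathbb Y}_A\wedge*\tilde{\mathbb Y}_B-2\,\tilde{\mathbb X}_A\wedge\tilde{\mathbb Y}_B\big)\\ &+\tilde{\mathbb A}\wedge*\tilde{\mathbb Y}-\tilde{\mathbb B}\wedge*\tilde{\mathbb X}+\tilde{\mathbb A}\wedge(\tilde{\mathbb X}-\tilde{\mathbb B})+\tilde{\mathbb B}\wedge\tilde{\mathbb Y}\,\Big].\end{aligned}} \tag{33}$$

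The ingredients are defined in (25)–(28) and (32). The formula holds for all Hodge numbers and at every smooth point of the complex structure moduli space. It uses neither the Calabi-Yau metric nor any Bianchi identity.

As a check, keep only the fluxes of [6]. Then $\mathbb A=\mathbb F$, $\mathbb X=\mathbb B=s\mathbb H+\mathbb Q$ and $\mathbb Y_A=0$, so that

$$\begin{aligned}4s\mathcal V^2V_F={}&(\mathbb F,\mathbb F)+(\mathbb B,\mathbb B)+2\langle\mathbb F,\mathbb B\rangle+4s(\mathbb H,\tilde{\mathbb Q})\\&+s\,n^{ab}(\tilde\mho_a,\tilde\mho_b)-\mathcal V\kappa_{\alpha\beta}(\tilde{\mathbb Q}^\alpha,\tilde{\mathbb Q}^\beta).\end{aligned}$$

With $\mathbb Q=-\hat{\mathbb Q}$, this matches the integrand of the final formula of [6] term by term, including the tadpole pieces. The overall minus sign there comes from the opposite sign convention for the pairing. The first two terms of (32) give the $D$-terms of [6].

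## 5 Explicit examples

### 5.1 Example A: the $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold

Here $h^{1,1}_-=0$, $\mathcal V^2=\sigma_1\sigma_2\sigma_3$ and $N=\mathrm{diag}(\sigma_\alpha^2)$. The model is in class II. The space $\mathcal U$ is spanned by the 16 monomials that are at most linear in each of $\tau,T_1,T_2,T_3$. Since $\dim H^3_-=8$, we recover the 128 flux parameters of [2, 11].

To test the primed terms of (33), take $\mathbb G=F'\tau T_1T_2T_3$ at vanishing axions. Then

$$\mathbb A=s\mathcal V^2F',\qquad \mathbb Y_\tau=-\mathbb A/s,\qquad \mathbb Y^\alpha=-\mathbb A/\sigma_\alpha,\qquad \mathbb Y=-4\mathbb A,$$

and the other forms vanish. The projected terms cancel, leaving $V=\frac14s\mathcal V^2(F',F')$. As required, this is the image of the pure $F$-flux potential $(F,F)/(4s\mathcal V^2)$ under inversion of all four moduli.

### 5.2 Example B: the $\mathbb T^6/\mathbb Z_4$ orientifold

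The untwisted sector has $h^{1,1}_+=3$, $h^{1,1}_-=2$, $h^{2,1}_+=1$ and $h^{2,1}_-=0$ [20, 6]. It therefore lies outside the range of [11, 12]. In a suitable real basis, $\mathcal V=t^1t^2t^3$ and $m_t=t^3\mathbb 1$, so $n=\sigma_3\mathbb 1$.

Eqns. (12) and (13) hold for all $\mu$ and $\lambda$, with $M(\sigma)=\sigma_3\mu$ and $C(\sigma)=\lambda^3\sigma_3\mathbb 1$. Eqns. (19) and (20) give

$$\mathcal U=\{1,T_1\}\otimes\{1,T_2\}\otimes\{1,\ \tau,\ G^1,\ G^2,\ T_3,\ \tau T_3-\tfrac12G\cdot G\}.$$

The superpotential has 48 flux parameters, compared with 14 in [6] and 20 in [10]. Twelve of the 48 multiply the singlets $G^aT_1$, $G^aT_2$ and $G^aT_1T_2$. The four S-dual pairs alone therefore do not close under dualities in this model.

Since $\Pi=1$ here, the singlet orbits contribute to (33) as

$$V_\mho=\frac{\sigma_3}{\mathcal V^2}\sum_a\Big[(\mho_a-\mho_a'',\mho_a-\mho''_a)+(\mho'_a,\mho'_a)-2\langle\mho_a-\mho''_a,\mho'_a\rangle\Big].$$

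### 5.3 Example C: beyond toroidal orientifolds

**Swiss-cheese volumes.** Let $\mathcal V=\sum_\alpha k_\alpha(t^\alpha)^3$ with $h^{1,1}_+\ge2$, as for the degree 18 hypersurface in $\mathbb P_{1,1,1,6,9}$. No non-zero class squares to zero. The model is in class 0 for any odd sector, and dualities generate no prime flux.

**One Kähler modulus.** For $h^{1,1}_+=1$ and $h^{1,1}_-=0$ we have $\mathcal V^2\propto\sigma^3$. The model is in class II, in agreement with the quintic superpotential used in [12]. If there is even one odd axion, the condition $\Delta^2f=\frac14m(G,G)^2f''=0$ forces $f$ to be linear, and the model drops to class 0.

**An intermediate case.** Take the cubic $\mathcal V=t^1v^2-\frac12vw^2$ with no odd sector. It has the form (22) with $\Gamma=\gamma=v$, and

$$\sigma_1\sigma_v-\tfrac12\sigma_w^2=2v\mathcal V,\qquad \mathcal V^2=\frac{(\sigma_1\sigma_v-\frac12\sigma_w^2)^2}{4\sigma_1}.$$

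Since $\mathcal V^2$ is not a polynomial, this cubic is in class I. There is a single pair $(P',Q')$, multiplying $T_1T_v-\frac12T_w^2$, and there is no $(H',F')$.

## 6 Conclusions and future directions

The symplectic rearrangement of [6] had been extended to prime fluxes only in the absence of odd axions and $D$-terms, and with a flux content modelled on the torus [11, 12]. We have derived the duality-complete flux content of every O3/O7 Calabi-Yau orientifold, given by (16) and (19)–(21). Its scalar potential is (33). Dualities produce the toroidal counting of prime fluxes only for volumes of Jordan type.

The classification has a direct consequence for moduli stabilization. In class 0 the completed superpotential depends on $T$ only through $(Q^\alpha+\tau P^\alpha)T_\alpha$. Any shift with $Q^\alpha\delta\rho_\alpha=P^\alpha\delta\rho_\alpha=0$ is then a symmetry of $V_F$. So at least

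$$h^{1,1}_+-4\,(h^{2,1}_-+1)$$

of the $C_4$ axions receive no $F$-term potential from any flux in the completion.

Three questions remain open.

- We have used the tree level Kähler potential, and have not determined which of its isometries survive in the full string theory.
- A coupling outside $\mathcal U$ is not generated from (6) by the dualities of section 2.3, but we have not excluded that it has some other origin. Eqn. (33) still covers it if it has the form (16) and (21).
- A consistent background must obey tadpole conditions and Bianchi identities, which include gauge invariance of $W$ and mutual locality of the gaugings. We have not derived these. The classification reduces this problem, for the prime fluxes generated by dualities, to the Clifford and Jordan cubics.

## A Cubics that admit prime fluxes

**The volume in class I.** Here $\Lambda_+$ is totally null for the Lorentzian form $\kappa_{\alpha\beta}$, so it is a line. Choose coordinates in which it is spanned by $\lambda=\partial/\partial t^1$. Since $\kappa(\lambda,\lambda,\cdot)=0$, the volume is linear in $t^1$:

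$$\mathcal V=t^1q(v)+c(v,w).$$

We have split the remaining coordinates so that $q(v)$ is non-degenerate. Then $\sigma_1=q$, $\sigma_r=t^1\partial_rq+\partial_rc$ and $\sigma_j=\partial_jc$. The first condition in (13) gives, for the components of $\Theta(\sigma,\sigma)$,

$$\tfrac12\Theta_1=\sigma_1^2,\qquad \tfrac12\Theta_j=\sigma_1\sigma_j,\qquad \tfrac12\Theta_r=\sigma_1\sigma_r-\mathcal V\,\partial_rq=q\,\partial_rc-c\,\partial_rq. \tag{34}$$

At $g=0$, eqn. (9) reads

$$t^\alpha\,\Theta_\alpha(\xi,\sigma)=2\,\xi_1\mathcal V. \tag{35}$$

We first show that $\Theta_r$ depends only on $\sigma_1$ and $\sigma_j$. The last expression in (34) does not contain $t^1$. The vanishing of the $(t^1)^2$ term shows that $\Theta_r$ has no terms $\sigma_{r'}\sigma_{r''}$.

Now let $\xi$ have only $r$-components. Eqn. (35) becomes

$$\ell(v)\,\sigma_1+U^j(v)\,\sigma_j=0,$$

where $\ell$ and $U^j$ are linear in $v$. They contain the coefficients of the mixed terms $\sigma_{r'}\sigma_1$ and $\sigma_{r'}\sigma_j$. Applying $U^k\partial/\partial w^k$ gives $\kappa_{jk}U^jU^k=0$. We also have $\kappa_{11}=\kappa_{1j}=0$. If $U$ were non-zero, $\lambda$ and $U$ would span a totally null plane, which is impossible in Lorentzian signature. Hence $U=0$, and then $\ell=0$. So

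$$\tfrac12\Theta_r=\alpha_r\sigma_1^2+\beta_r^j\sigma_1\sigma_j+\tfrac12\gamma_r^{jk}\sigma_j\sigma_k .$$

The change of basis $\sigma_r\to\sigma_r-\alpha_r\sigma_1-\beta_r^j\sigma_j$ shifts $t^1$ and $w$ by linear functions of $v$. It preserves the form of $\mathcal V$ and, by (34), removes $\alpha$ and $\beta$.

Next take $\xi=(1,0,0)$ in (35). This gives $2t^1\sigma_1+w^j\sigma_j=2\mathcal V$, that is, $w^j\partial_jc=2c$. Hence $c=-\frac12w^T\Gamma(v)w$. The matrix $\Gamma_{jk}=-\kappa_{jk}$ is invertible, again because there is no null plane. The last equation of (34) now reads

$$\Gamma\,\partial_rq-q\,\Gamma_r=\Gamma\gamma_r\Gamma. \tag{36}$$

Contracting with $v^r$ gives $\Gamma\gamma=q\,\mathbb 1$, which proves (22). By (19), $\mathcal P^{(2)}$ is spanned by the $\mathcal V\,\partial_rq$, and (34) turns this into (23).

**No $\omega''$ in class I.** With the same $\xi=(1,0,0)$, the operators $\partial^1$, $\hat X_\lambda$ and

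$$\hat J_\lambda=[\partial^1,\hat X_\lambda]=2T_1\partial^1+T_j\partial^j+(C(\xi)G)^a\partial_a-1$$

span an $sl(2)$ acting on the finite dimensional space $\mathcal U$.

If $C(\xi)g=ag$ with $g\neq0$, the last condition in (13) makes $m(g,g)\neq0$ an eigenvector of $\Theta(\xi,\cdot)$ with eigenvalue $2a$. These eigenvalues are $0$, $1$ or $2$, so $a\ge0$. All weights of $\hat J_\lambda$ on $\mathcal U$ are then at least $-1$, and hence at most $1$.

The operator $\hat X_\lambda$ raises the weight by 2. Each $\hat X_\mu$ raises it by 1, because $[[\partial_\tau,\hat X_\mu],\hat X_\mu]$ is a non-zero multiple of $\hat X_\lambda$. Therefore $\hat X_\lambda^2=\hat X_\lambda\hat X_\mu=0$ on $\mathcal U$, which means $\mathcal S^{(2)}=0$.

**Sufficiency for $h^{1,1}_-=0$.** Only the first condition in (13) remains. For a Jordan cubic, $\mathcal Vt^\alpha$ is quadratic in $\sigma$, so $N\lambda$ is quadratic for every $\lambda$. For a Clifford cubic, differentiating $\Gamma\gamma=q\,\mathbb 1$ gives (36). The expressions (34) are then quadratic in $\sigma$, and $\Lambda_+\neq0$.

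**A class that squares to zero.** In class I, $\lambda$ is such a class. In class II, let $\theta^\alpha(\sigma)=\partial^\alpha\mathcal V^2=\mathcal Vt^\alpha$. The relation

$$\tfrac12\kappa_{\alpha\beta\gamma}\theta^\beta\theta^\gamma=\mathcal V^2\sigma_\alpha$$

is an identity between polynomials in $\sigma$.

For $h^{1,1}_+\geq2$, restrict $\mathcal V^2$ to a two-plane through a physical point. The resulting binary cubic is not a cube, because $-\ln\mathcal V^2$ has a positive definite Hessian. It therefore has a simple real zero. At that zero, $\theta$ is non-zero and squares to zero.

## B Discrete dualities

A duality $\Phi$ induces an automorphism $\vartheta$ of $\mathfrak k$. Conjugation by its action $\hat\Phi$ on functions sends $\hat X$ to $\widehat{\vartheta X}$ up to an imaginary constant. This constant vanishes on commutators, and so on $\mathfrak k_{\pm1}$. We show that $\hat\Phi$ preserves the complex span $\mathcal U_{\mathbb C}$.

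**Part 1: the Killing form $\mathcal B$ of $\mathfrak k$.** Take $0\ne\lambda\in\Lambda$ and set $a=\mathcal G^{-1}\lambda$ at a fixed $y$. The Killing vector $Y=X_\lambda+a^A\partial_A$ vanishes at $iy$. Hence $\mathrm{ad}\,Y$ is antisymmetric for the positive norm $|X|^2+|\nabla X|^2$ at that point. It is also non-zero, since $[E,Y]\neq0$. So

$$2\,\mathcal B(X_\lambda,a^A\partial_A)=\mathcal B(Y,Y)<0 .$$

Thus no non-zero element of $\mathfrak k_1$ is orthogonal to $\mathfrak k_{-1}$. This remains true after complexification, which we now perform.

**Part 2: conjugating $\vartheta$.** Let $\mathfrak b$ be a Borel subalgebra containing $E$ and $\mathfrak k_{-1}$. An element of $\mathfrak b\cap\mathfrak k_1$ lies in $[\mathfrak b,\mathfrak b]$, so by Lie's theorem it is orthogonal to $\mathfrak b$. Part 1 then gives $\mathfrak b\cap\mathfrak k_1=0$.

In a complex Lie algebra all Borel subalgebras are conjugate under inner automorphisms, and so are all Cartan subalgebras of a solvable algebra [21, §16]. The ad-semisimple elements $E$ and $\vartheta E$ each lie in a Cartan subalgebra of their Borel subalgebra. We can therefore compose $\vartheta$ with an inner automorphism to obtain $\vartheta'$ with $\vartheta'\mathfrak b=\mathfrak b$ and $[\vartheta'E,E]=0$.

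It follows that $\vartheta'E=(LZ)^A\partial_A$ with $L$ diagonalizable. The eigenvalue $+1$ of $\mathrm{ad}\,\vartheta'E$ does not occur on $\mathfrak b\supset\mathfrak k_{-1}$, so $L$ has only the eigenvalues $0$ and $1$.

The vectors in $\vartheta'\mathfrak k_{-1}$ have eigenvalue $-1$, so they point only along directions with $L=1$. They also span the tangent space at a generic point, because $\vartheta'$ is a composition of maps induced by local biholomorphisms. Hence $L=1$ and $\vartheta'\mathfrak k_{-1}=\mathfrak k_{-1}$. In other words, $\vartheta\mathfrak k_{-1}=\mathrm{Ad}(k)\,\mathfrak k_{-1}$ for some element $k$ of the simply connected group of $\mathfrak k_{\mathbb C}$.

**Part 3: invariance of $\mathcal U$.** The complex span of $\mathcal U_0$ is the common kernel of all products $\hat X\hat Y$ with $X,Y\in\mathfrak k_{-1}$. So $\hat\Phi\,\mathcal U_0$ spans the corresponding kernel for $\vartheta\mathfrak k_{-1}$.

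The element $k$ acts on the finite dimensional space $\mathcal U_{\mathbb C}$. The subspace $k\,\mathcal U_0$ lies in the same kernel and spans a space of the same dimension. Hence $\hat\Phi\,\mathcal U_0\subset\mathcal U_{\mathbb C}$. Acting repeatedly with $\vartheta\mathfrak k_1$ gives $\hat\Phi\,\mathcal U\subset\mathcal U_{\mathbb C}$, as claimed.
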